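\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\IC}{\widehat{\mathcal C}}
\newcommand{\ID}{\widehat{\mathcal D}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{Vec}}
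\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Corep}{\operatorname{Corep}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ZZ}{\mathbb Z}
\numberwithin{equation}{section}
\title[Depth two beyond finite tensor categories]{Depth two and fiber functors\\ beyond finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ghosh and Palcoux characterized the finite tensor categories with a fiber functor by the existence of a connected tensor-generating algebra $A$ of depth at most two. We weaken three of their hypotheses at once. The category need only have a nonzero projective object. The module $A\otimes A$ need only be a subquotient of copies of $A$, and it is then automatically a direct summand. The relative commutant of $A$ may be any finite-dimensional self-injective algebra $R$, and the fiber functor then takes values in $R$-bimodules. In an arbitrary tensor category, we describe all connected ind-algebras of depth at most two in terms of Hopf algebras. We show that a fiber functor exists exactly when one of them is tensor-generating and contains every simple object. An example over $\mathbb C$ shows that the last requirement cannot be omitted.
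\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Ocneanu--Szyma\'nski theorem recovers a Hopf algebra from an irreducible subfactor of finite index and depth two \cite{Szymanski,Longo}. Ghosh and Palcoux \cite[Theorem~1.1]{GP} recently proved a nonsemisimple counterpart: in a finite tensor category, the existence of a fiber functor is equivalent to that of a connected tensor-generating algebra of depth at most two. We show that their depth condition follows from a weaker one that requires no splitting. We extend the theorem to infinite categories and to algebras that are not connected, and we give examples marking the limits of each extension.

We work over an arbitrary field $k$, with $k$-linear categories and functors. A \emph{tensor category} $\C$ is an essentially small abelian rigid monoidal category whose objects have finite length, whose morphism spaces are finite-dimensional, and whose unit $\one$ is simple with $\End(\one)=k$. An \emph{ind-algebra} is a nonzero algebra object $(A,m,e)$ in the ind-completion $\IC$. It \emph{tensor-generates} $\C$ if each object of $\C$ is a subquotient of a direct sum of powers $A^{\otimes r}$, $r\geq0$. Its \emph{relative commutant} is the algebra
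\[
R_A=\End_A(A)^{\op},
\]
where endomorphisms are taken in the category $\IC_A$ of right $A$-modules. As a vector space, $R_A\cong\Hom(\one,A)$, and $A$ is \emph{connected} if $R_A=k$.

For a nonzero finite-dimensional algebra $R$, an \emph{$R$-fiber functor} is an exact faithful strong monoidal functor from $\C$ to finite-dimensional $R$-bimodules. For $R=k$ we speak of a \emph{fiber functor}. We write $\Corep(H)$ for the finite-dimensional right comodules over a Hopf algebra $H$. We do not assume that $H$ is finite-dimensional or that its antipode is bijective.

\subsection{Two forms of depth two}
Regard $A\otimes A$ as a right $A$-module through its second factor, and write $A^{(I)}$ for the direct sum of copies of $A$ indexed by a set $I$. We say that $A$ has \emph{depth at most two} if
\begin{equation}\label{eq:depth}
A\otimes A\ \text{ is a direct summand of some }A^{(I)}\text{ in }\IC_A.
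\end{equation}
When $A$ lies in $\C$, the set $I$ can be taken finite, and this is the condition of \cite[Proposition~3.5]{GP}. We say that $A$ has \emph{subquotient depth at most two} if
\begin{equation}\label{eq:sqdepth}
A\otimes A\ \text{ is a subquotient of some }A^{(I)}\text{ in }\IC_A.
\end{equation}
Clearly \eqref{eq:depth} implies \eqref{eq:sqdepth}.

\subsection{The characterizations}
The first theorem applies to every tensor category with a nonzero projective object. This includes all finite and all semisimple tensor categories.

\begin{theorem}[Subquotient depth two and fiber functors]\label{thm:main}
Let $\C$ be a tensor category with a nonzero projective object, and let $R$ be a nonzero finite-dimensional self-injective $k$-algebra. The following are equivalent.
\begin{enumerate}
\item $\C$ has an $R$-fiber functor.
\item $\C$ is tensor-generated by an ind-algebra $A$ of depth at most two with $R_A\cong R$.
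\item $\C$ is tensor-generated by an ind-algebra $A$ of subquotient depth at most two with $R_A\cong R$.
\end{enumerate}
Every $A$ as in \textup{(iii)} has depth at most two, and is both an injective object and a projective generator of $\IC_A$. If $\C$ is finite, then $A$ lies in $\C$. If $R=k$, there is a tensor equivalence $\C\simeq\Corep(H)$ carrying $A$ to the regular comodule algebra of a Hopf algebra $H$. If $\C$ is finite and $R=k$, then $A$ is Frobenius.
\end{theorem}

For finite $\C$ and $R=k$, the equivalence of (i) and (ii), with the description of the algebras in (ii), is the theorem of Ghosh and Palcoux. Condition (iii) strengthens it already in that case. Semisimple algebras $R$ lead to weak Hopf algebras (Corollary~\ref{cor:weak}), and every finite tensor category satisfies (i) for some self-injective $R$ (Remark~\ref{rem:every}).

The second theorem makes no assumption on the tensor category. We say that $A$ \emph{contains every simple object} if each simple object of $\C$ is isomorphic to a subobject of $A$.

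\begin{theorem}[Arbitrary tensor categories]\label{thm:general}
Let $\C$ be a tensor category.
\begin{enumerate}
\item An ind-algebra is connected of depth at most two if and only if it is isomorphic to $\Phi(H)$ for some Hopf algebra $H$ and some exact fully faithful strong monoidal functor $\Phi:\Corep(H)\to\C$, extended to ind-objects.
\item $\C$ has a fiber functor if and only if it is tensor-generated by a connected ind-algebra of depth at most two that contains every simple object. For each such algebra, $\Phi$ in \textup{(i)} can be chosen to be an equivalence.
\item The requirement on simple objects cannot be removed from \textup{(ii)}. If $k$ contains a root of unity other than $1$, some tensor category over $k$ has no fiber functor and is tensor-generated by a connected ind-algebra of depth at most two.
\end{enumerate}
\end{theorem}

Part (iii) also shows that Theorem~\ref{thm:main} fails without the projective object. Example~\ref{ex:factors} shows that \eqref{eq:sqdepth} cannot be weakened to a comparison of composition factors, and Example~\ref{ex:commutant} shows that self-injectivity of $R$ cannot be dropped. For a connected algebra of depth at most two lying in $\C$ itself, the Frobenius property needs neither finiteness of $\C$ nor generation; see Corollary~\ref{cor:frobenius}.

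\subsection{Historical context}
In subfactor theory, the reconstruction of \cite{Szymanski,Longo} was extended to infinite index by Enock--Nest \cite{EN}, and to reducible inclusions by Nikshych--Vainerman \cite{NV}. For ring extensions, Kadison--Szlach\'anyi \cite{KS} attached bialgebroids over the centralizer to extensions of depth two. The use of infinite sums in \eqref{eq:depth} follows Kadison \cite{Kadison}, and Theorem~\ref{thm:general}(i) is a categorical relative of his Galois characterization.

M\"uger--Tuset \cite{MT}, following Deligne \cite{Deligne}, construct a fiber functor on a semisimple category from a connected ind-algebra that is assumed to absorb every object. Ghosh--Palcoux \cite[Proposition~4.1]{GP} deduce this absorption from \eqref{eq:depth} in the finite connected case. We borrow their idea of applying the free-module functor to a projective object, and the formula for our fiber functor is the one in these papers.

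Under \eqref{eq:sqdepth}, that idea only yields embeddings of free modules into copies of $A$. The main new step is to split these embeddings, which we do by comparing multiplicities along the sequence $X,X^*,X^{**},\dots$ of iterated duals. The existence of the embeddings is a faithfulness property of the regular module. For a given finite-dimensional Hopf algebra acting on a division algebra, Cohen--Fischman--Montgomery \cite{CFM} showed that faithfulness over the smash product implies the Galois property. Here no Hopf algebra is given. Lemma~\ref{lem:doubledual} was suggested by Radford's theorem that a Hopf algebra with a nonzero integral has bijective antipode \cite{Radford}. For finite $\C$, the injectivity in Theorem~\ref{thm:main} makes $A$ quasi-Frobenius in the sense of Shimizu \cite{Shimizu}.

The condition on simple objects in Theorem~\ref{thm:general} parallels the classical notion of an observable subgroup \cite{BHM}; see \cite[Appendix~A]{DE} for its Tannakian form. Our counterexample starts from the standard non-observable subgroup, a Borel subgroup. We then twist the associativity by a cocycle on a grading group, a device used in \cite{KW,NY}.

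\smallskip\noindent\emph{Organization.}
Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:generator} contains the splitting argument, and Section~\ref{sec:fiber} relates its conclusion to $R$-fiber functors. Section~\ref{sec:hopf} constructs the Hopf algebra of a connected ind-algebra of depth at most two. Section~\ref{sec:proofs} assembles the proofs, and Section~\ref{sec:examples} gives the counterexamples.

\section{Definitions and categorical preliminaries}\label{sec:prelim}

\subsection{Tensor categories and ind-objects}
We follow the conventions of \cite{EGNO} and suppress associativity constraints. The left dual $X^*$ has maps $\ev_X:X^*\otimes X\to\one$ and $\coev_X:\one\to X\otimes X^*$, and the right dual ${}^*X$ satisfies $({}^*X)^*\cong X$. Since $\one$ is simple, $\ev_X$ is an epimorphism and $\coev_X$ is a monomorphism whenever $X\neq0$. We write $X^{[j]}$ for the $j$-fold left dual. The functor $X\mapsto X^{**}$ is a monoidal autoequivalence of $\C$. The linear dual of a vector space $V$ is denoted by $V^\vee$.

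The ind-completion $\IC$ is a Grothendieck category, equivalent to the category of left exact functors from $\C^{\op}$ to vector spaces \cite[\S8.6]{KaSch}. The subcategory $\C$ is closed under subquotients, and each ind-object is the directed union of its subobjects in $\C$. Hence an epimorphism from an ind-object onto an object of $\C$ restricts to an epimorphism on some subobject in $\C$. Objects $X$ of $\C$ are \emph{compact}, meaning that $\Hom(X,-)$ preserves filtered colimits. The tensor product of $\IC$ is exact and preserves colimits in each variable.

\subsection{Algebras and modules}
Let $A$ be an ind-algebra. Its unit is a monomorphism, so $\id_Z\otimes e$ embeds each ind-object $Z$ in $Z\otimes A$. Kernels and colimits of right $A$-modules are computed in $\IC$. For $Z\in\IC$, $X\in\C$ and $N,N'\in\IC_A$ there are natural isomorphisms
\begin{align}
\Hom_A(Z\otimes A,N)&\cong\Hom(Z,N),\label{eq:free}\\
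\Hom_A(N,X\otimes N')&\cong\Hom_A(X^*\otimes N,N').\label{eq:dual}
\end{align}
By \eqref{eq:free}, the modules $X\otimes A$ with $X\in\C$ are compact and generate $\IC_A$, which is therefore a Grothendieck category. By \eqref{eq:dual}, the endofunctor $X\otimes-$ of $\IC_A$ has an exact left adjoint, so it preserves injective modules. For an object $N$, the class $\add(N)$ consists of the direct summands of the finite sums $N^{\oplus n}$. The class $\add(A)$ is always formed in $\IC_A$.

\begin{lemma}[Transposition]\label{lem:transpose}
Let $X\in\C$ and $n\geq0$. Then $X\otimes A\cong A^{\oplus n}$ as right $A$-modules if and only if $A\otimes X^*\cong A^{\oplus n}$ as left $A$-modules.
\end{lemma}
\begin{proof}
Let $Y\in\C$. Right-module maps $X\otimes A\to Y\otimes A$ correspond to morphisms $X\to Y\otimes A$. Left-module maps $A\otimes Y^*\to A\otimes X^*$ correspond to morphisms $Y^*\to A\otimes X^*$. Duality identifies both spaces with $\Hom(Y^*\otimes X,A)$. Under either identification, the identity becomes $e\circ\ev_X$, and the composite of the maps given by $f:Y^*\otimes X\to A$ and $g:W^*\otimes Y\to A$ becomes
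\[
m\circ(g\otimes f)\circ(\id_{W^*}\otimes\coev_Y\otimes\id_X).
\]
Thus isomorphisms correspond to isomorphisms. Take $Y=\one^{\oplus n}$.
\end{proof}

\subsection{Projective objects}
\begin{lemma}\label{lem:projective}
Suppose that $\C$ has a nonzero projective object. Then $\one$ is a quotient of a projective object of $\C$, and each object of $\C$ embeds in a projective object of $\C$. If $Q$ is projective in $\C$, then $Q\otimes A$ is projective in $\IC_A$.
\end{lemma}
\begin{proof}
Let $P_0\neq0$ be projective. Tensoring on either side by an object of $\C$ has an exact right adjoint, so it preserves projectives. The maps $P_0^*\otimes P_0\twoheadrightarrow\one$ and $X\hookrightarrow P_0\otimes P_0^*\otimes X$ give the first two claims. An epimorphism $Z\to Q$ in $\IC$ restricts to an epimorphism on a subobject in $\C$, and therefore splits. Hence $Q$ is projective in $\IC$, and the last claim follows from \eqref{eq:free}.
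\end{proof}

\begin{lemma}[Recovering a simple object from its double dual]\label{lem:doubledual}
Let $P\to\one$ be an epimorphism in $\C$ with $P$ projective. Every simple object $L$ is a quotient of $L^{**}\otimes P$.
\end{lemma}
\begin{proof}
Dualizing gives a monomorphism $\one\to P^*$, and $P^*$ is injective in $\C$. This morphism extends along the monomorphism $\coev_{L^*}:\one\to L^*\otimes L^{**}$. Therefore
\[
0\neq\Hom(L^*\otimes L^{**},P^*)\cong\Hom(L^{**},L\otimes P^*)\cong\Hom(L^{**}\otimes P,L).
\]
A nonzero morphism to a simple object is an epimorphism.
\end{proof}

\section{From subquotient depth two to a projective generator}\label{sec:generator}

We need the following classical facts about finite-dimensional algebras over a field \cite[\S IV.3]{SY}. Self-injectivity is left--right symmetric and Morita invariant. A basic self-injective algebra $B$ is Frobenius, that is, it has a functional $t:B\to k$ for which the form $(b,b')\mapsto t(bb')$ is nondegenerate.

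\begin{proposition}[The embeddings split]\label{prop:split}
Suppose that $\C$ has a nonzero projective object. Let $A$ be a tensor-generating ind-algebra of subquotient depth at most two, with $R_A$ finite-dimensional and self-injective. Then $X\otimes A\in\add(A)$ for all $X\in\C$, and $A$ is an injective object and a projective generator of $\IC_A$.
\end{proposition}

\begin{proof}
The proof has six steps. In the connected case one has $M=A$ and $B=k$ in Step~3.

\smallskip\noindent\emph{Step 1: each module $X\otimes A$ embeds in a finite sum of copies of $A$.}
Let $\mathcal S$ be the class of subquotients in $\IC_A$ of the modules $A^{(I)}$. It is closed under direct sums and subquotients. The functor $A\otimes-$ is exact, preserves direct sums, and sends $A$ into $\mathcal S$ by \eqref{eq:sqdepth}. It therefore preserves $\mathcal S$, and $A^{\otimes r}\otimes A\in\mathcal S$ for all $r\geq0$. Tensor generation and exactness of $-\otimes A$ now give $X\otimes A\in\mathcal S$ for all $X\in\C$.

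Embed $X$ in a projective object $Q$ of $\C$. The module $Q\otimes A$ is projective by Lemma~\ref{lem:projective}. As it is a quotient of a submodule of some $A^{(I)}$, it embeds in $A^{(I)}$. By compactness the image lies in a finite subsum, so
\begin{equation}\label{eq:embed}
X\otimes A\hookrightarrow Q\otimes A\hookrightarrow A^{\oplus n}.
\end{equation}

\smallskip\noindent\emph{Step 2: the module $A$ is projective.}
Take $X=\one$ in \eqref{eq:embed}. Applying $\Hom_A(A,-)$ to the composite gives an injective map $R_A\to R_A^{\oplus n}$ of left $R_A$-modules. It has a retraction because $R_A$ is self-injective. The functor $\Hom_A(A,-)$ is fully faithful on finite sums of copies of $A$, so the composite $A\to A^{\oplus n}$ has a retraction too. Thus $A$ is a direct summand of the projective module $Q\otimes A$.

\smallskip\noindent\emph{Step 3: an epimorphism onto an injective module.}
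Since $\End_A(A)$ is finite-dimensional, the module $A$ is a finite direct sum of indecomposables. Let $M$ be the sum of one summand from each isomorphism class. Then $\add(M)=\add(A)$. It follows that $M$ is compact and projective, that the modules $X\otimes M$ with $X\in\C$ generate $\IC_A$, and that each $X\otimes M$ embeds in some $M^{\oplus n}$. The algebra $B=\End_A(M)$ is the basic algebra of $\End_A(A)$, so it has a Frobenius functional $t$.

The contravariant functor $N\mapsto\Hom_A(M,N)^\vee$ is exact and takes direct sums to products. Since $\IC_A$ is a Grothendieck category, it is representable \cite[\S8.3]{KaSch}. We obtain an injective module $E$ with natural isomorphisms
\[
\Hom_A(N,E)\cong\Hom_A(M,N)^\vee;
\]
this is the usual construction of the Nakayama functor. Let $\pi:M\to E$ correspond to $t\in B^\vee$. By naturality, composition with $\pi$ is the map
\begin{equation}\label{eq:pairing}
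\Hom_A(N,M)\longrightarrow\Hom_A(M,N)^\vee,
\qquad g\longmapsto\bigl(f\mapsto t(g\circ f)\bigr).
\end{equation}

Suppose that $N$ embeds in $M^{\oplus n}$. Then $\Hom_A(M,N)$ is finite-dimensional. For each nonzero $f:M\to N$, some component $g$ of the embedding satisfies $g\circ f\neq0$, and then $t(b\circ g\circ f)\neq0$ for some $b\in B$. The image of \eqref{eq:pairing} thus separates the points of a finite-dimensional space, so \eqref{eq:pairing} is surjective. This applies to all the generators $N=X\otimes M$. Hence $\pi$ is an epimorphism. Put $K=\ker\pi$.

\smallskip\noindent\emph{Step 4: multiplicities do not increase along iterated duals.}
For $X\in\C$ put
\[
d(X)=\dim\Hom_A(X\otimes M,M),\qquad
\delta(X)=\dim\Hom_A(X\otimes M,K).
\]
By \eqref{eq:dual}, $d(X^*)=\dim\Hom_A(M,X\otimes M)$, which is finite. Every object is a left dual, so $d$ takes finite values. Step~3 gives an exact sequence
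\[
0\to\Hom_A(X\otimes M,K)\to\Hom_A(X\otimes M,M)\to\Hom_A(M,X\otimes M)^\vee\to0,
\]
whence $\delta(X)=d(X)-d(X^*)$. Summing over iterated duals gives $\sum_{j\geq0}\delta(X^{[j]})\leq d(X)$. Consequently, for each $X\in\C$,
\begin{equation}\label{eq:eventually}
\delta(X^{[j]})=0\quad\text{for all sufficiently large }j.
\end{equation}

\smallskip\noindent\emph{Step 5: if $\delta(X^*\otimes X)=0$, then $X\otimes M\in\add(M)$.}
Choose a monomorphism $i:X\otimes M\to M^{\oplus n}$. The module $X\otimes E$ is injective, so $\id_X\otimes\pi=u\circ i$ for some $u:M^{\oplus n}\to X\otimes E$. The module $M^{\oplus n}$ is projective and $\id_X\otimes\pi$ is an epimorphism, so $u=(\id_X\otimes\pi)\circ v$ for some $v:M^{\oplus n}\to X\otimes M$. Then $\id-v\circ i$ factors through $\ker(\id_X\otimes\pi)=X\otimes K$. But
\[
\Hom_A(X\otimes M,X\otimes K)\cong\Hom_A(X^*\otimes X\otimes M,K)=0.
\]
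Hence $v\circ i=\id$.

\smallskip\noindent\emph{Step 6: the function $\delta$ vanishes.}
Choose an epimorphism $P\to\one$ with $P$ projective in $\C$. Each $P^{[2j]}$ is again projective and maps onto $\one$, and
\[
(P^*\otimes P)^{[2j]}\cong(P^{[2j]})^*\otimes P^{[2j]}.
\]
By \eqref{eq:eventually}, we may replace $P$ by some $P^{[2j]}$ and assume that $\delta(P^*\otimes P)=0$. By Step~5, $P\otimes M$ is then a direct summand of $M^{\oplus s}$ for some $s$.

Let $L$ be simple. By Lemma~\ref{lem:doubledual}, the module $L\otimes M$ is a quotient of $L^{**}\otimes P\otimes M$, hence of $(L^{**}\otimes M)^{\oplus s}$. Thus $\delta(L)\leq s\,\delta(L^{**})$. Iterating gives $\delta(L)\leq s^j\delta(L^{[2j]})$ for all $j$, so $\delta(L)=0$ by \eqref{eq:eventually}. The functor $X\mapsto\Hom_A(X\otimes M,K)$ is left exact, and induction on length gives $\delta(X)=0$ for all $X\in\C$.

The modules $X\otimes M$ generate, so $K=0$ and $M\cong E$ is injective. Step~5 applies to every $X$, so $X\otimes M\in\add(M)$ and $M$ is a generator. Since $\add(M)=\add(A)$, the same statements hold for $A$.
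\end{proof}

\section{Fiber functors over the relative commutant}\label{sec:fiber}

In this section $\C$ is any tensor category. The two propositions are forms of the standard correspondence between algebras and module categories; compare \cite[Proposition~5.1]{GP} and \cite[\S\S7.9--7.10]{EGNO}.

\subsection{From an algebra to a functor}
Let $A$ be an ind-algebra with $R=R_A$ finite-dimensional. For a right $A$-module $N$, precomposition makes $\Gamma(N)=\Hom_A(A,N)$ a left $R$-module. For $X\in\C$ put
\[
F_A(X)=\Gamma(X\otimes A).
\]
This is an $R$-bimodule, with right action $f\cdot r=(\id_X\otimes r)\circ f$. We have $F_A(\one)=R$, and there are natural maps
\begin{equation}\label{eq:mu}
F_A(X)\otimes_R\Gamma(N)\longrightarrow\Gamma(X\otimes N),
\qquad f\otimes g\longmapsto(\id_X\otimes g)\circ f.
\end{equation}
The map \eqref{eq:mu} is bijective for $N=A$, and hence for all $N\in\add(A)$. For $N=Y\otimes A$ it is a bimodule map $F_A(X)\otimes_RF_A(Y)\to F_A(X\otimes Y)$. These maps are associative and unital because composition is.

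\begin{proposition}\label{prop:fiber}
Suppose that $A$ is a projective generator of $\IC_A$. Then $F_A$ is an $R$-fiber functor. Moreover, $A$ has depth at most two, tensor-generates $\C$, and contains every simple object.
\end{proposition}
\begin{proof}
Since $A$ is a compact projective generator, Morita theory shows that $\Gamma$ is an equivalence from $\IC_A$ to the category of left $R$-modules. For $X\in\C$, the functor $\Hom_A(X\otimes A,-)\cong\Gamma({}^*X\otimes-)$ is exact. So $X\otimes A$ is compact and projective, and lies in $\add(A)$. Hence $F_A(X)$ is finite-dimensional, and \eqref{eq:mu} makes $F_A$ strong monoidal. Both $-\otimes A$ and $\Gamma$ are exact and faithful, so $F_A$ is too.

The $R$-module $\Gamma(A\otimes A)$ is the filtered colimit of the projective modules $F_A(X)$, where $X$ runs over the subobjects of $A$ in $\C$. It is therefore flat. Flat modules over a finite-dimensional algebra are projective \cite{Bass}, so it is a summand of a free module. This gives \eqref{eq:depth}.

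Finally, each $X\in\C$ embeds in $X\otimes A$, and hence in some $A^{\oplus n}$. Thus $A$ tensor-generates $\C$. If $X$ is simple, a nonzero component of this embedding is a monomorphism $X\to A$.
\end{proof}

\subsection{From a functor to an algebra}
\begin{proposition}\label{prop:converse}
If $\C$ has an $R$-fiber functor $F$, there is an ind-algebra $A$ with $R_A\cong R$ that is a projective generator of $\IC_A$.
\end{proposition}
\begin{proof}
Let $\C$ act on finite-dimensional left $R$-modules by $X\triangleright V=F(X)\otimes_RV$. Duality gives $\Hom_R(F(X),V)\cong{}^*X\triangleright V$, which is right exact in $V$. Thus $F(X)$ is projective as a left $R$-module.

For each $V$, the functor $X\mapsto\Hom_R(X\triangleright R,V)$ is left exact on $\C^{\op}$. It is represented by an ind-object $\Psi(V)$, the internal Hom from $R$ to $V$. Internal composition makes $A=\Psi(R)$ an algebra and $\Psi$ an additive functor to $\IC_A$. It induces an isomorphism $\End_R(R)\cong\End_A(A)$, and there are isomorphisms of right $A$-modules
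\begin{equation}\label{eq:internal}
X\otimes A\cong\Psi(F(X)),
\end{equation}
natural in $X\in\C$. For these facts see \cite[\S7.9]{EGNO} or \cite[\S2.3]{Shimizu}. Their proofs use only the universal property of $\Psi$ and duals of objects of $\C$, so they apply when $\Psi$ takes values in $\IC$. In particular $R_A\cong R$. Since $F(X)\in\add(R)$, formula \eqref{eq:internal} gives $X\otimes A\in\add(A)$. Hence $A$ is a generator.

Let $q:N\to A$ be an epimorphism of modules. Choose a subobject $X\in\C$ of $q^{-1}(\one)$ on which $q$ induces an epimorphism $p:X\to\one$. The inclusion $X\to N$ extends to a module map $X\otimes A\to N$, whose composite with $q$ is $p\otimes\id_A$. Under \eqref{eq:internal} this composite is $\Psi(F(p))$. The surjection $F(p):F(X)\to R$ has a left $R$-linear section, so $q$ has a section. Thus $A$ is projective.
\end{proof}

\section{The Hopf algebra of a connected algebra of depth two}\label{sec:hopf}

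Throughout this section, $\C$ is any tensor category and $A$ is a connected ind-algebra of depth at most two.

\subsection{The absorbed objects}
Call a right module a \emph{copower} if it is isomorphic to some $A^{(I)}$. The module $A$ is compact and $\End_A(A)=k$. Therefore $V\mapsto V\otimes_kA$ is an exact fully faithful functor from the category of all vector spaces to $\IC_A$. It follows that kernels and cokernels of module maps between copowers are copowers, and so are direct summands of copowers. Put
\[
\ID=\{Z\in\IC: Z\otimes A\text{ is a copower}\},
\qquad \D=\ID\cap\C,
\]
regarded as full subcategories. By exactness of $-\otimes A$, the subcategory $\ID$ is closed under direct sums, kernels and cokernels. It is closed under tensor products, because $Z'\otimes A\cong A^{(I)}$ implies $Z\otimes Z'\otimes A\cong(Z\otimes A)^{(I)}$. It contains $\one$, and it contains $A$ by \eqref{eq:depth}. For $X\in\D$, compactness shows that $X\otimes A$ is a finite copower.

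\begin{lemma}\label{lem:union}
Let $Z\in\ID$. Each subobject $X\in\C$ of $Z$ is contained in a subobject of $Z$ that lies in $\D$.
\end{lemma}
\begin{proof}
Since $X\otimes A$ is compact, we can write $Z\otimes A=N\oplus N'$, where $N$ is a finite copower containing $X\otimes A$ and $N'$ is a copower. Put
\[
Z'=\ker\bigl(Z\xrightarrow{\ \id_Z\otimes e\ }Z\otimes A\longrightarrow N'\bigr).
\]
Then $X\subseteq Z'$. The underlying object of $N'$ lies in $\ID$ because $A$ does, so $Z'\in\ID$.

By \eqref{eq:free}, the module map $Z'\otimes A\to N'$ is zero. The copower $Z'\otimes A$ thus embeds in $N$, so it is a finite copower and is compact. It is the directed union of the modules $Y\otimes A$ with $Y\subseteq Z'$ and $Y\in\C$, and hence equals one of them. For that $Y$ we have $(Z'/Y)\otimes A=0$, so $Z'=Y\in\C$.
\end{proof}

\begin{lemma}\label{lem:duals}
If $X\in\D$, then $X^*\in\D$.
\end{lemma}
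\begin{proof}
By Lemma~\ref{lem:transpose}, the object $A\otimes X^*$ is isomorphic to some $A^{\oplus n}$, so it lies in $\ID$. The cokernel $C$ of $e:\one\to A$ also lies in $\ID$, and therefore so does $C\otimes A\otimes X^*$. In the composite
\[
A\otimes X^*\longrightarrow C\otimes X^*
\xrightarrow{\ \id\otimes e\otimes\id\ }C\otimes A\otimes X^*,
\]
the first map has kernel $X^*$ and the second is a monomorphism. Thus $X^*$ is the kernel of a morphism between objects of $\ID$.
\end{proof}

\subsection{The regular comodule algebra}
We use the following reconstruction theorem; see \cite[Chapter~2]{Schauenburg} or \cite[Theorem~5.4.1]{EGNO}. Let $\D$ be an essentially small abelian monoidal category with left duals, and let $F$ be an exact faithful strong monoidal functor from $\D$ to finite-dimensional vector spaces. Then $F$ lifts to a monoidal equivalence $\D\simeq\Corep(H)$ for a Hopf algebra $H$.

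\begin{proposition}\label{prop:hopf}
There are a Hopf algebra $H$ and a monoidal equivalence $\Phi:\Corep(H)\to\D$ whose extension to ind-objects sends the regular comodule algebra $H$ to $A$.
\end{proposition}
\begin{proof}
The category $\D$ is abelian and monoidal, its inclusion in $\C$ is exact, and it has left duals by Lemma~\ref{lem:duals}. The functor $\Gamma$ identifies finite copowers with finite-dimensional vector spaces, so $F_A$ is exact and faithful on $\D$. It is strong monoidal there by \eqref{eq:mu}. Reconstruction gives $H$ and $\Phi$.

The ind-completion of $\Corep(H)$ is the category of all $H$-comodules. The extension of $\Phi$ is a fully faithful monoidal functor from this category to $\IC$. Put $A'=\Phi(H)$. For $X\in\D$ there are natural bijections
\[
\Hom(X,A)\xrightarrow{\ \sim\ }F_A(X)^\vee\xleftarrow{\ \sim\ }\Hom(X,A').
\]
The right-hand one composes a comodule map $F_A(X)\to H$ with the counit of $H$. The left-hand one sends $u$ to the functional $f\mapsto\bar u\circ f\in\End_A(A)=k$, where $\bar u=m\circ(u\otimes\id_A)$. It is bijective by \eqref{eq:free}, because $X\otimes A$ is a finite copower. Both $A$ and $A'$ are filtered colimits of objects of $\D$, the former by Lemma~\ref{lem:union}. The Yoneda lemma therefore gives an isomorphism $A\cong A'$.

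Both bijections send the unit to $\id_k$. For $u:X\to A$ and $w:Y\to A$ with $X,Y\in\D$, associativity gives $\overline{m\circ(u\otimes w)}=\bar u\circ(\id_X\otimes\bar w)$. Composing this with $(\id_X\otimes g)\circ f$ yields the scalar $(\bar u\circ f)(\bar w\circ g)$. So the product of $u$ and $w$ corresponds to the tensor product of their functionals. The same is true for $A'$, because the counit is multiplicative. Hence $A\cong A'$ is an isomorphism of algebras.
\end{proof}

\subsection{When every object is absorbed}
The subcategory $\D$ need not be closed under subobjects in $\C$, as Section~\ref{sec:borel} will show. The hypothesis on simple objects supplies this closure.

\begin{proposition}\label{prop:simples}
If $A$ tensor-generates $\C$ and contains every simple object, then $\D=\C$.
\end{proposition}
\begin{proof}
We first show that $A$ is simple as a left module. Let $J\subseteq A$ be a nonzero left ideal, let $L\subseteq J$ be a simple object, and put $S={}^*L$. The simple object $S$ embeds in $A$, which gives a monomorphism of right modules
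\[
i:S\otimes A\longrightarrow A\otimes A\cong A^{(I)}.
\]
By \eqref{eq:free}, each component of $i$ has the form $m\circ(u\otimes\id_A)$ with $u:S\to A$. It therefore maps $S\otimes J$ into $J$. The composite
\[
\one\xrightarrow{\ \coev_S\ }S\otimes L\hookrightarrow S\otimes A\xrightarrow{\ i\ }A^{(I)}
\]
is nonzero, so one of its components is a nonzero morphism $\one\to A$ with image in $J$. By connectedness it is a multiple of $e$. Thus $J$ contains the unit, and $J=A$.

Now let $Y$ be a subquotient of some $X\in\D$. By Lemma~\ref{lem:transpose}, the left module $A\otimes X^*$ is a finite sum of copies of the simple module $A$. Its subquotient $A\otimes Y^*$ is therefore such a sum as well, and the same lemma gives $Y\in\D$.

By tensor generation, each $Y\in\C$ is a subquotient of some $Z\in\ID$, and hence of a subobject of $Z$ in $\C$. By Lemma~\ref{lem:union} it is a subquotient of an object of $\D$. So $Y\in\D$.
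\end{proof}

\section{Proof of the characterizations and consequences}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:converse} and~\ref{prop:fiber} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Let $A$ be as in (iii). By Proposition~\ref{prop:split}, it is injective and a projective generator of $\IC_A$. By Proposition~\ref{prop:fiber}, it has depth at most two and $F_A$ is an $R$-fiber functor. This proves (iii)$\Rightarrow$(i).

Suppose that $\C$ is finite, with projective generator $Q$. Since $Q\otimes A\in\add(A)$, the space $\Hom(Q,A)\cong\Hom_A(Q\otimes A,A)$ is finite-dimensional. Its dimension bounds the length of every subobject of $A$ in $\C$. Hence $A\in\C$.

Suppose that $R=k$. Proposition~\ref{prop:split} gives $\D=\C$, and Proposition~\ref{prop:hopf} gives the equivalence carrying $A$ to $H$. If $\C$ is also finite, then $H$ is finite-dimensional because $A\in\C$. The regular comodule algebra of a finite-dimensional Hopf algebra is a Frobenius algebra object, by \cite[Theorem~11.11]{GPlattice}; see also \cite[Proposition~6.2]{GP}. These references use left comodules, so we apply them to $H^{\mathrm{cop}}$.
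\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(i)} and \textup{(ii)}]
One direction of (i) is Proposition~\ref{prop:hopf}. For the other, the coinvariants of the regular comodule $H$ are the scalars, so $H$ is connected. Right $H$-modules in the category of right $H$-comodules are Hopf modules, and each is a direct sum of copies of $H$ \cite[Theorem~1.9.4]{Montgomery}. This applies in particular to $H\otimes H$. The extension of $\Phi$ is fully faithful, monoidal and preserves direct sums. Hence $\Phi(H)$ is connected of depth at most two.

For (ii), if $\C$ has a fiber functor, then Propositions~\ref{prop:converse} and~\ref{prop:fiber} with $R=k$ provide the required algebra. Conversely, given such an algebra, Propositions~\ref{prop:simples} and~\ref{prop:hopf} give an equivalence $\Phi:\Corep(H)\to\C$ sending $H$ to it. In particular $\C$ has a fiber functor.
\end{proof}

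Part (iii) is proved in Section~\ref{sec:borel}.

\begin{corollary}[Automatic finiteness and Frobenius structure]\label{cor:frobenius}
Let $\C$ be any tensor category, and let $A\in\C$ be a connected algebra of depth at most two. Then $A$ is Frobenius. The subquotients in $\C$ of the objects $A^{\oplus n}$ form a finite tensor category $\mathcal B$, and there is a tensor equivalence $\mathcal B\simeq\Corep(H)$ carrying $A$ to the regular comodule algebra of a finite-dimensional Hopf algebra $H$.
\end{corollary}
\begin{proof}
Here $A\in\D$, so the Hopf algebra of Proposition~\ref{prop:hopf} is finite-dimensional. Its antipode is then bijective \cite[Theorem~2.1.3]{Montgomery}, and $\D$ is closed under both duals. Each $X\in\D$ embeds in $X\otimes A\cong A^{\oplus n}$. Thus $\mathcal B$ consists of the subquotients of objects of $\D$, and it is a tensor subcategory of $\C$.

As an abelian category, $\C$ is the category of finite-dimensional comodules over a coalgebra \cite[Theorem~1.9.15]{EGNO}. The subcategory $\mathcal B$ consists of the comodules over the coefficient subcoalgebra of $A$, which is finite-dimensional. So $\mathcal B$ is finite. Now apply Theorem~\ref{thm:main} to $A$ in $\mathcal B$.
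\end{proof}

\begin{corollary}[Weak Hopf algebras]\label{cor:weak}
A finite tensor category over $\mathbb C$ is the representation category of a finite-dimensional weak Hopf algebra if and only if it is tensor-generated by an algebra of subquotient depth at most two whose relative commutant is finite-dimensional and semisimple.
\end{corollary}
\begin{proof}
The first property is equivalent to the existence of an $R$-fiber functor for some semisimple $R$; see \cite{Szlachanyi} and \cite[\S7.23]{EGNO}. Semisimple algebras are self-injective, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:every}
A finite tensor category $\C$ is equivalent, as an abelian category, to the finite-dimensional left modules over a finite-dimensional algebra $R$. This algebra is self-injective \cite[Proposition~6.1.3]{EGNO}. By the Eilenberg--Watts theorem, the action of $\C$ on itself is given by an $R$-fiber functor. So every finite tensor category satisfies the conditions of Theorem~\ref{thm:main} for some $R$.
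\end{remark}

\section{Limits of the hypotheses}\label{sec:examples}

\subsection{The depth condition and the relative commutant}
In the next two examples $k=\mathbb C$. Let $\Vect_{\ZZ/2}^{\omega}$ be the fusion category with simple objects $\one$ and $g$, with $g\otimes g=\one$, and with associativity $-1$ on $g\otimes g\otimes g$. It has no fiber functor, because its associativity cocycle is not a coboundary.

\begin{example}[Composition factors do not suffice]\label{ex:factors}
Let $A=\one\oplus g$ in $\Vect_{\ZZ/2}^{\omega}$, with multiplication zero on $g\otimes g$. This algebra is connected and tensor-generating. Its simple modules are $\one$ and $g$, on which the ideal $g$ acts by zero. The modules $A\otimes A$ and $A^{\oplus2}$ have the same composition factors, and their underlying objects are isomorphic. So neither of these properties can replace \eqref{eq:sqdepth} in Theorem~\ref{thm:main}. A Frobenius example for composition factors is mentioned in \cite[Remark~3.3]{GP}.
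\end{example}

\begin{example}[Self-injectivity is needed]\label{ex:commutant}
Let $\C=\Vect_{\ZZ/2}^{\omega}\boxtimes\Rep(H_4)$, where $H_4$ is Sweedler's Hopf algebra. This finite tensor category has four simple objects, and $\one$ is not projective. Let $Q$ be the sum of the four indecomposable projectives, and put $Y=\one\oplus Q$ and $A=Y\otimes Y^*$. The algebra $A$ tensor-generates $\C$, because $Q$ is a summand of it.

The functor $-\otimes Y^*$ is an equivalence of left module categories from $\C$ to the right $A$-modules in $\C$, and it sends $Y$ to $A$ \cite[\S\S7.8--7.10]{EGNO}. The module $A\otimes A$ corresponds to $Y\otimes Y^*\otimes Y$. This object is the sum of $\one$ and a projective object, so it lies in $\add(Y)$. Hence $A$ has depth at most two.

The algebra $R=R_A\cong\End(Y)^{\op}$ has five simple modules. Given an $R$-fiber functor, $g$ would permute their classes by an involution, and so would fix one of them, say $V$. The finite sums of copies of $V$ would form a module category over $\Vect_{\ZZ/2}^{\omega}$ equivalent to $\Vect_{\mathbb C}$. This would give a fiber functor on $\Vect_{\ZZ/2}^{\omega}$, which is impossible. So for this $R$, condition (ii) of Theorem~\ref{thm:main} holds and (i) fails.
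\end{example}

\subsection{A depth-two generator without a fiber functor}\label{sec:borel}
Let $\zeta\in k^\times$ have finite order $n\geq2$. Let $G=GL_n$, and let $B\subset G$ be the subgroup of upper triangular matrices, both regarded as group schemes over $k$.

For $K\in\{G,B\}$, consider the finite-dimensional representations of $K$ graded by $(\ZZ/n)^2$. The weights of the scalar matrices provide a further grading by $\ZZ$. Each object is thus a direct sum of homogeneous objects, with degrees $x=(a,b,c)$ in $\Lambda=\ZZ\times(\ZZ/n)^2$. A scalar matrix $z$ acts by $z^a$ in degree $(a,b,c)$. The function
\[
\omega\bigl((a,b,c),(a',b',c'),(a'',b'',c'')\bigr)=\zeta^{\,c\,b'a''}
\]
is multiplicative in each variable, so it is a normalized $3$-cocycle on $\Lambda$.

Let $\C_K$ be this category of graded representations, with the usual associativity $(X\otimes X')\otimes X''\to X\otimes(X'\otimes X'')$ multiplied by $\omega(x,x',x'')$ on homogeneous objects of degrees $x,x',x''$. It is a tensor category: the duals are the usual ones, with evaluation rescaled in each degree.

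\begin{lemma}\label{lem:G}
The category $\C_G$ has a fiber functor.
\end{lemma}
\begin{proof}
Index the standard basis of $k^n$ by $\ZZ/n$. Define $\sigma,\tau\in G(k)$ by $\sigma e_i=e_{i+1}$ and $\tau e_i=\zeta^ie_i$. Then $\sigma^n=\tau^n=1$ and $\tau\sigma=\zeta\sigma\tau$. For $x=(a,b,c)$ put $g_x=\sigma^b\tau^c$, so that
\[
g_xg_{x'}=\zeta^{\,cb'}g_{x+x'}.
\]
Let $F$ be the forgetful functor to vector spaces. For $X$ homogeneous of degree $x$, define
\[
J_{X,X'}:F(X)\otimes F(X')\to F(X\otimes X'),\qquad v\otimes v'\mapsto v\otimes g_xv',
\]
and extend additively. These maps are invertible and unital. They are natural because morphisms preserve degrees and commute with $G(k)$. On homogeneous vectors of degrees $x,x',x''$ we have
\begin{align*}
J_{X\otimes X',X''}(J_{X,X'}\otimes\id)(v\otimes v'\otimes v'')&=v\otimes g_xv'\otimes g_{x+x'}v'',\\
J_{X,X'\otimes X''}(\id\otimes J_{X',X''})(v\otimes v'\otimes v'')&=v\otimes g_xv'\otimes g_xg_{x'}v''.
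\end{align*}
The scalar matrix $\zeta^{\,cb'}$ acts on $v''$ by $\zeta^{\,cb'a''}$. So the second line is $\omega(x,x',x'')$ times the first, which is the required compatibility with the associativity of $\C_G$.
\end{proof}

\begin{lemma}\label{lem:B}
The category $\C_B$ has no fiber functor.
\end{lemma}
\begin{proof}
Let $\chi$ be the character of $B$ given by the first diagonal entry. For $x=(a,b,c)$, let $L_x$ be the line $\chi^a$ placed in degree $(b,c)$. It is homogeneous of degree $x$, we have $L_x\otimes L_y=L_{x+y}$, and the associativity on these objects is $\omega$. A fiber functor sends each $L_x$ to a line. After a choice of bases, its tensor constraints are scalars $j(x,y)\in k^\times$ with
\[
\omega(x,y,z)=\frac{j(x,y+z)\,j(y,z)}{j(x+y,z)\,j(x,y)}.
\]
This formula implies that
\begin{equation}\label{eq:alt}
\prod_{p\in S_3}\omega(x_{p(1)},x_{p(2)},x_{p(3)})^{\operatorname{sgn}(p)}=1
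\qquad(x_1,x_2,x_3\in\Lambda).
\end{equation}
Indeed, $j(x,y+z)$ and $j(x+y,z)$ are each invariant under a transposition, so each contributes $1$. The factors $j(y,z)$ and $j(x,y)$ differ by an even permutation of the variables, so their contributions cancel.

Take $x_1=(0,0,1)$, $x_2=(0,1,0)$ and $x_3=(1,0,0)$. The identity permutation contributes $\zeta$ to \eqref{eq:alt}, and every other permutation contributes $1$. This contradicts $\zeta\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(iii)}]
By Lemma~\ref{lem:G} and reconstruction, $\C_G\simeq\Corep(H)$ for a Hopf algebra $H$. Restriction from $G$ to $B$ preserves the $\Lambda$-gradings, so it defines an exact strong monoidal functor $\Phi:\C_G\to\C_B$. Restriction to a Borel subgroup is fully faithful \cite[II.4.7]{Jantzen}, and hence so is $\Phi$. By Theorem~\ref{thm:general}(i), the ind-algebra $A=\Phi(H)$ is connected of depth at most two.

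Since $B$ is a closed subgroup of $G$, each of its finite-dimensional representations is a subquotient of a restricted one \cite[Proposition~2.21]{DM}. Applying this in each degree of $(\ZZ/n)^2$, we see that every object of $\C_B$ is a subquotient of $\Phi(X)$ for some $X\in\C_G$. The coaction embeds $X$ in a finite sum of copies of $H$. Therefore $A$ tensor-generates $\C_B$. By Lemma~\ref{lem:B}, this category has no fiber functor.
\end{proof}

\end{document}
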